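# Fatou–Bieberbach domains with prescribed slices up to dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosay and Rudin asked whether a Fatou–Bieberbach domain can meet a complex line in a circular disc. In $\mathbb C^2$, Globevnik obtained small perturbations of a disc, and Wold obtained a disc as one component of the intersection. We construct a Fatou–Bieberbach domain in $\mathbb C^2$ whose entire intersection with a line is the unit disc minus a set of Hausdorff dimension at most one, and whose closure meets the line in exactly the closed unit disc. The disc can be replaced by any plane domain. We do not remove the exceptional set, so the strict form of the question is not settled here.

## 1. Introduction

A *Fatou–Bieberbach domain* is a proper subdomain of $\mathbb C^2$ that is biholomorphic to $\mathbb C^2$. These domains are obtained by infinite processes, and it is difficult to control their shape exactly. One way to examine the shape of such a domain $\Omega$ is through its *slices*
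$$\Omega_w=\{z\in\mathbb C:(z,w)\in\Omega\},\qquad w\in\mathbb C .$$
Rosay and Rudin [RR] showed that all slices can be bounded, and asked whether a slice can be a circular disc.

There have been two main contributions to this question. Globevnik [G] constructed Fatou–Bieberbach domains whose closures meet a line in an arbitrarily small perturbation of the closed unit disc $\overline{\mathbb D}$. This controls the whole line, but only approximately. Wold [W2] constructed a Fatou–Bieberbach domain for which $\mathbb D$ is a connected component of $\Omega_0$. This is exact, but allows other components.

Our first result controls the whole line and is exact for the closure. It also prescribes the domain itself up to a set of measure zero. Throughout, $\dim$ denotes Hausdorff dimension.

**Theorem A (Filling a Hartogs figure).** *Let $U\subset\mathbb C$ be a domain, let $W\subset\overline{\mathbb D}$ be countable, and put*
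$$\mathcal H_U=\{(z,w): z\in U\ \text{ or }\ |w|>1\}.$$
*There is a Fatou–Bieberbach domain $\Omega\subset\mathcal H_U$ such that*

*(a) $\dim(\mathcal H_U\setminus\Omega)\le 3$, and hence $\overline\Omega\cap(\mathbb C\times\mathbb D)=\overline U\times\mathbb D$;*

*(b) $\Omega_w\subset U$ and $\dim(U\setminus\Omega_w)\le1$, for all $w\in W$.*

*If $U=\mathbb D$ and $0<r<1$, then $\Omega$ can also be chosen to contain $r\overline{\mathbb D}\times\overline{\mathbb D}$.*

In particular, there is a Fatou–Bieberbach domain $\Omega$ with
$$\overline\Omega\cap(\mathbb C\times\{0\})=\overline{\mathbb D}\times\{0\},\qquad r\overline{\mathbb D}\subset\Omega_0\subset\mathbb D,\qquad \dim(\mathbb D\setminus\Omega_0)\le1 .$$
This removes the perturbation from Globevnik's statement about the closure. It falls short of the equality $\Omega_0=\mathbb D$, which our method cannot give, since every domain that we construct omits a curve passing through a point of $U\times\{0\}$.

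No assumption is made in Theorem A on the boundary of $U$ or on its fundamental group. For a single line we can also allow $U$ to be disconnected.

**Theorem B (Disconnected slices).** *Let $U\subset\mathbb C$ be a nonempty open set with finitely many components. There is a Fatou–Bieberbach domain $\Omega$ such that $\Omega_0\subset U$ and $\dim(U\setminus\Omega_0)\le1$.*

### The method

When $U$ is bounded, the set $(\mathbb C\setminus U)\times\{0\}$ that must be avoided is unbounded, and the polynomial hulls of its large compact subsets contain $U\times\{0\}$. So the approximation theory of Andersén and Lempert [AL] and Forstnerič and Rosay [FR] does not apply directly. We delete a curve through $U\times\{0\}$ and change coordinates birationally. The set to be avoided then has compact, polynomially convex closure, but we must also avoid a complex line that meets this closure. Theorems A and B are thereby reduced to the following result, in which the coordinates are $(x,y)$ and $H=\{x=0\}$.

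**Theorem C (Filling theorem).** *Let $\Lambda\subset\mathbb C^2$ be compact and polynomially convex, and let $\Gamma_1,\Gamma_2,\dots$ be irreducible algebraic curves. There is a Fatou–Bieberbach domain $\Omega\subset\mathbb C^2\setminus(\Lambda\cup H)$ such that the set $Z=\mathbb C^2\setminus(\Lambda\cup H\cup\Omega)$ satisfies*
$$\dim Z\le3\qquad\text{and}\qquad\dim(Z\cap\Gamma_i)\le1,\quad\text{for } i\ge1 .$$
*If $D_0$ is a compact convex set disjoint from $\Lambda\cup H$, and $D_0\cup\Lambda$ is polynomially convex, then $\Omega$ can be chosen to contain $D_0$.*

Several ingredients are due to others. Forstnerič and Wold [FW] used a change of affine chart to reduce questions about unbounded sets to complements of the form $\mathbb C^n\setminus(\Lambda\cup H)$, and proved that these complements are Oka manifolds. Like them, we rely on Varolin's work [V] on automorphisms that preserve a hyperplane. Absorbing points one after another, to make a Fatou–Bieberbach domain dense in a given open set, goes back to [RR]; see also [W1]. The Hausdorff dimension of the boundaries of such domains was studied by Peters and Wold [PW]. The additional step here is Lemma 3.1, which allows us to absorb at each stage almost all of a compact set, and almost all of its intersection with each of finitely many curves.

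### Structure of the paper

Section 2 contains the results that we need on automorphisms preserving $H$. In Section 3 we prove the covering lemma, and in Section 4 we prove Theorem C. Theorems A and B are deduced in Section 5.

## 2. Automorphisms that preserve a line

We use the following standard facts about compact subsets of $\mathbb C^2$; see [S].

- **(P1)** If $X_1,X_2$ are disjoint, $X_1\cup X_2$ is polynomially convex, and $X_i'\subset X_i$ are polynomially convex (possibly empty), then $X_1$, $X_2$ and $X_1'\cup X_2'$ are polynomially convex.
- **(P2)** (Kallin's lemma.) If $X_1,X_2$ are polynomially convex and some polynomial maps them into disjoint polynomially convex subsets of $\mathbb C$, then $X_1\cup X_2$ is polynomially convex.
- **(P3)** If $X$ is polynomially convex, then $\mathbb C^2\setminus X$ is connected. Also, the union of $X$ with sufficiently small closed balls centred at finitely many given points outside $X$ is polynomially convex.

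Let $\mathcal G$ be the group of holomorphic automorphisms $\alpha$ of $\mathbb C^2$ with $\alpha(H)=H$. We call a map *approximable near* a compact set if it is a uniform limit of elements of $\mathcal G$ on some neighbourhood of that set. The next lemma is a case of Varolin's theorem [V], and we include the short argument.

**Lemma 2.1 (Approximating flows).** *Let $X$ be compact and polynomially convex, and let $\xi$ be a holomorphic vector field near $X$ that vanishes identically near $X\cap H$. Let $X_0\subset X$ be compact, and suppose that the flow $\varphi_t$ of $\xi$ is defined on $X_0$ and maps $X_0$ into $X$, for $0\le t\le T$. Then $\varphi_T$ is approximable near $X_0$.*

*Proof.* The field $\xi/x$ is holomorphic near $X$. By the Oka–Weil theorem, $\xi$ is therefore a uniform limit, on a neighbourhood of $X$, of polynomial vector fields divisible by $x$. The flows of these fields converge to $\varphi_t$ near $X_0$, so it suffices to treat such a polynomial field.

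For $j,k\ge0$, the fields $xy^k\partial_x$, $x^j\partial_y$ and $x^jy\,\partial_y$ are complete and their flows lie in $\mathcal G$. The identities
$$x^{j+1}y^k\partial_x=[xy^k\partial_x,\;x^jy\,\partial_y]-[xy^{k+1}\partial_x,\;x^j\partial_y],$$
$$j\,x^jy^k\partial_y=[xy^k\partial_x,\;x^j\partial_y]+k\,x^{j+1}y^{k-1}\partial_x$$
show that the complex Lie algebra they generate contains all polynomial fields divisible by $x$. Finally, the flow of a Lie combination of complete holomorphic vector fields is, locally uniformly where it exists, a limit of compositions of the flows of these fields [F, Section 4.8]. ∎

**Lemma 2.2 (Absorbing convex sets).** *Let $X$ be compact, and let $D_1,\dots,D_m$ be disjoint compact convex subsets of $\mathbb C^2\setminus(X\cup H)$ such that $X\cup D_1\cup\dots\cup D_m$ is polynomially convex. Let $O$ be a nonempty open subset of $\mathbb C^2\setminus(X\cup H)$. For every $\varepsilon>0$ there exists $\beta\in\mathcal G$ such that $|\beta-\mathrm{id}|<\varepsilon$ on $X$ and $\beta(D_j)\subset O$ for all $j$.*

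*Proof.* By (P1) and (P3), the open set $\mathbb C^2\setminus(X\cup H)$ is connected. Hence so is the space $\mathcal C$ of $m$-tuples of distinct points of this set. For $p,q\in\mathcal C$, write $p\to q$ if the map that equals the identity near $X$, and translation by $q_j-p_j$ near each $p_j$, is approximable near $X\cup\{p_1,\dots,p_m\}$. This relation is transitive.

Given $p\in\mathcal C$, use (P3) to choose disjoint closed balls $B_j$ centred at $p_j$, avoiding $X\cup H$, whose union with $X$ is polynomially convex. Applying Lemma 2.1 to fields that are zero near $X$ and constant near each $B_j$, we obtain $p'\to q'$ for all $p',q'\in B_1\times\dots\times B_m$. Since $\mathcal C$ is connected, $p\to q$ holds for all $p,q\in\mathcal C$.

Now choose points $p_j\in D_j$. By the above, there exists $\beta_1\in\mathcal G$ with $\beta_1(p_j)\in O$ for all $j$ and $|\beta_1-\mathrm{id}|<\varepsilon/2$ near $X$. Consider the field that is zero near $X$ and equals $q\mapsto p_j-q$ near $D_j$. Its flow maps $D_j$ into itself, and into $\beta_1^{-1}(O)$ at large times. So Lemma 2.1 gives $\beta_2\in\mathcal G$, as close to the identity on $X$ as we wish, with $\beta_2(D_j)\subset\beta_1^{-1}(O)$. Take $\beta=\beta_1\circ\beta_2$. ∎

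## 3. A covering lemma

For $t>0$, let $h^t(A)$ be the Hausdorff content of $A$, that is, the infimum of $\sum_k(\operatorname{diam}A_k)^t$ over all countable covers $(A_k)$ of $A$. Given the curves $\Gamma_i$ of Theorem C and $n\ge1$, put
$$\sigma_n(A)=h^{3+1/n}(A)+\sum_{i=1}^n h^{1+1/n}(A\cap\Gamma_i).$$
This set function is monotone and subadditive.

We call a compact set $T$ *thin* if $\sigma_n(T)=0$. A thin set has open neighbourhoods $N$ with $\sigma_n(N)$ arbitrarily small. Indeed, take open sets $V_0\supset T$ and $V_i\supset T\cap\Gamma_i$ of small content in the relevant dimensions, and put
$$N=V_0\cap\bigcap_{i=1}^n\bigl(V_i\cup(\mathbb C^2\setminus\Gamma_i)\bigr).$$

If $g$ is a rational function and $\ell\subset\mathbb C$ is a circle, line or ray, then compact subsets of $g^{-1}(\ell)$ on which $g$ is holomorphic are thin, provided that $g$ does not take a constant value belonging to $\ell$ on $\mathbb C^2$ or on any of $\Gamma_1,\dots,\Gamma_n$. There are only finitely many such constant values, so they can always be avoided by the generic choices made below.

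**Lemma 3.1 (Covering by convex sets).** *Let $X$ be compact and polynomially convex, let $Q\subset\mathbb C^2\setminus(X\cup H)$ be compact, and let $n\ge1$ and $\eta>0$. There are disjoint compact convex sets $D_1,\dots,D_m\subset\mathbb C^2\setminus(X\cup H)$ whose union $D$ satisfies*

*(i) $X\cup D$ is polynomially convex;*

*(ii) $\sigma_n(Q\setminus D)<\eta$.*

*Proof.* We remove three small sets from $Q$.

**Step 1.** By compactness there are polynomials $f_1,\dots,f_l$ with $|f_j|<1$ on $X$ and $\max_j|f_j|>2$ on $Q$. After multiplying them by generic constants close to $1$, we may assume that all the sets
$$\{q\in Q:|f_j(q)|=|f_k(q)|\ge2\},\qquad j\ne k,$$
are thin. Let $N_1$ be an open neighbourhood of their union with $\sigma_n(N_1)<\eta/3$, and put $Q_1=Q\setminus N_1$.

At each point of the compact set $Q_1$, the largest of the numbers $|f_j|$ exceeds $2$, and exceeds all the others by a factor that is bounded away from $1$. Hence, for large $d$, the polynomial
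$$f=\frac1l\sum_{j=1}^l f_j^{\,d}$$
satisfies $|f|<1$ on $X$ and $|f|>2$ on $Q_1$.

**Step 2.** Choose $\theta$ so that $Q_1\cap f^{-1}(\{te^{i\theta}:t\ge2\})$ is thin. Let $N_2$ be an open neighbourhood of this set with $\sigma_n(N_2)<\eta/3$, and put $Q_2=Q_1\setminus N_2$. For suitable $M$ and $\delta>0$, the set $f(Q_2)$ lies in the interior of
$$S=\{te^{i\phi}:2\le t\le M,\ \theta+\delta\le\phi\le\theta+2\pi-\delta\}.$$
Note that $S$ is polynomially convex and disjoint from $\overline{\mathbb D}$.

**Step 3.** Take a square grid in $\mathbb C$, and call a product of two of its closed squares a *cell*. Choose the mesh so small that every cell meeting $Q_2$ lies in $f^{-1}(S)\setminus H$. Choose the position of the grid so that the set of points of $Q_2$ with a coordinate on a grid line is thin.

Now replace each square by a slightly smaller concentric square. Let $D_1,\dots,D_m$ be the resulting smaller copies of the cells that meet $Q_2$, and let $D$ be their union. If the squares are reduced only slightly, then $\sigma_n(Q_2\setminus D)<\eta/3$, which gives (ii).

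A finite union $F$ of disjoint closed squares is polynomially convex, and hence so is $F\times F$. The set $D$ is a union of components of such a product, so it is polynomially convex by (P1). Since $f(X)\subset\overline{\mathbb D}$ and $f(D)\subset S$, the sets $X$ and $D$ are disjoint, and (i) follows from (P2). ∎

## 4. Constructing the domain: Proof of Theorem C

Choose a closed ball $\Lambda^+$ that contains $\Lambda$ in its interior. Choose also a closed ball $B$ of radius $1$, with centre $c$, disjoint from $\Lambda^+\cup H$. Then $B\cup\Lambda^+$ is polynomially convex by (P2). By Lemma 2.1, the map
$$A(q)=\begin{cases}c+\tfrac12(q-c),& q\text{ near }B,\\ q,& q\text{ near }\Lambda^+,\end{cases}$$
is approximable near $B\cup\Lambda^+$. Let $Q_1\subset Q_2\subset\cdots$ be compact sets whose union is $\mathbb C^2\setminus(\Lambda\cup H)$.

We construct $\alpha_n\in\mathcal G$, for $n\ge1$, such that with
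$$K_n=\alpha_n^{-1}(B),\qquad \Phi_n=2^n(\alpha_n-c),$$
the following properties hold:
$$\alpha_n(\Lambda)\subset\operatorname{int}\Lambda^+,\tag{4.1}$$
$$|\Phi_{n+1}-\Phi_n|<2^{-n-1}\quad\text{on }K_n,\tag{4.2}$$
$$\sigma_n(Q_n\setminus K_{n+1})<1/n.\tag{4.3}$$

### 4.1. The induction

If no set $D_0$ is given, take $\alpha_1=\mathrm{id}$. Otherwise, apply Lemma 2.2 with $X=\Lambda$ and $O=\operatorname{int}B$ to obtain $\alpha_1$ satisfying (4.1) and $D_0\subset K_1$.

Suppose that $\alpha_n$ has been constructed. The set $K_n$ avoids $H$ since $\alpha_n\in\mathcal G$, and it avoids $\Lambda$ by (4.1). By (P1), the set $B\cup\alpha_n(\Lambda)$ is polynomially convex. Hence so is its preimage $X=K_n\cup\Lambda$.

The boundary $\partial K_n$ is the zero set of the real analytic function $|\alpha_n-c|^2-1$. This function does not vanish identically on any $\Gamma_i$, because $\Gamma_i$ is unbounded. As the curves $\Gamma_i$ are irreducible, $\partial K_n$ is thin. Let $N$ be an open neighbourhood of $\partial K_n$ with $\sigma_n(N)<1/(2n)$. Apply Lemma 3.1 to $X$ and the compact set $Q=Q_n\setminus(K_n\cup N)$, with $\eta=1/(2n)$. This gives a finite union $D$ of disjoint compact convex sets with
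$$\sigma_n\bigl(Q_n\setminus(K_n\cup D)\bigr)<1/n.\tag{4.4}$$

Next choose $\gamma\in\mathcal G$ so close to $A$ on $B\cup\Lambda^+$ that $\alpha'=\gamma\circ\alpha_n$ satisfies
$$\alpha'(\Lambda)\subset\operatorname{int}\Lambda^+\qquad\text{and}\qquad|2^{n+1}(\alpha'-c)-\Phi_n|<2^{-n-1}\quad\text{on }K_n.\tag{4.5}$$
The open set $(\alpha')^{-1}(\operatorname{int}B)$ contains $K_n$ and avoids $\Lambda\cup H$. So
$$O=(\alpha')^{-1}(\operatorname{int}B)\setminus K_n$$
is a nonempty open subset of $\mathbb C^2\setminus(X\cup H)$.

By Lemma 2.2 there exists $\beta\in\mathcal G$, arbitrarily close to the identity on $X$, with $\beta(D)\subset O$. Put $\alpha_{n+1}=\alpha'\circ\beta$. If $\beta$ is close enough to the identity on $X$, then (4.5) remains true with $\alpha_{n+1}$ in place of $\alpha'$. This gives (4.2), and (4.1) for $n+1$.

Since $K_n=\{|\Phi_n|\le2^n\}$, it follows from (4.2) that $K_n\subset\operatorname{int}K_{n+1}$. Also $D\subset K_{n+1}$, by the choice of $\beta$. Thus (4.3) follows from (4.4), and the induction is complete.

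### 4.2. The limit domain

The set $\Omega=\bigcup_nK_n$ is a domain that contains $D_0$ and avoids $\Lambda\cup H$. By (4.2), the maps $\Phi_n$ converge locally uniformly on $\Omega$ to a holomorphic map $\Phi$, and $|\Phi-\Phi_n|\le1/2$ on $K_n$.

Let $\mathbb B(R)$ be the closed ball of radius $R$ centred at $0$. The map $g_n=\Phi\circ\Phi_n^{-1}$ satisfies $|g_n-\mathrm{id}|\le1/2$ on $\mathbb B(2^n)$. By Cauchy's estimate, $\|Dg_n-I\|\le1/2$ on $\mathbb B(2^n-1)$. Hence $g_n$ is injective on $\mathbb B(2^n-1)$, and the image of this ball contains $\mathbb B(2^n-2)$ by the contraction mapping theorem. In particular, $\Phi(\Omega)=\mathbb C^2$.

For fixed $m$ and all $n\ge m$, we have $|\Phi_n|\le2^m+1$ on $K_m$. So $\Phi_n(K_m)\subset\mathbb B(2^n-1)$ for large $n$, and $\Phi=g_n\circ\Phi_n$ is injective on $K_m$. Therefore $\Phi:\Omega\to\mathbb C^2$ is biholomorphic. Since $\Omega$ avoids $H$, it is a Fatou–Bieberbach domain.

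Finally, fix $s>0$ and $m,i\ge1$, and let $n>\max\{m,i,1/s\}$. Then $Z\cap Q_m\subset Q_n\setminus K_{n+1}$. The sets in a cover that witnesses (4.3) have diameter less than $1$, so
$$h^{3+s}(Z\cap Q_m)<1/n\qquad\text{and}\qquad h^{1+s}(Z\cap Q_m\cap\Gamma_i)<1/n.$$
Letting $n\to\infty$, we see that both contents are zero. As $s$ and $m$ are arbitrary, $\dim Z\le3$ and $\dim(Z\cap\Gamma_i)\le1$. This completes the proof of Theorem C. ∎

## 5. Prescribing slices: Proof of Theorems A and B

In both proofs we identify the complement of a curve in $\mathbb C^2$ with $\mathbb C^2\setminus H$. Biholomorphic maps are locally bi-Lipschitz, so they preserve Hausdorff dimension.

### 5.1. Proof of Theorem A

Choose $a\in U$. The map
$$\Theta(z,w)=\Bigl(\frac1{z-a},\,w\Bigr)$$
is a biholomorphism from $\mathbb C^2\setminus\{z=a\}$ onto $\mathbb C^2\setminus H$. The set
$$E=\{1/(z-a):z\in\mathbb C\setminus U\}\cup\{0\}$$
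is compact. Its complement in the Riemann sphere $\widehat{\mathbb C}$ is a Möbius image of $U$, and so is connected. Hence $E$ and $\Lambda=E\times\overline{\mathbb D}$ are polynomially convex. Moreover,
$$\Theta\bigl(\mathcal H_U\setminus\{z=a\}\bigr)=\mathbb C^2\setminus(\Lambda\cup H).$$

Apply Theorem C to $\Lambda$ and the lines $\{y=w\}$, $w\in W$, and let $\Omega$ be the preimage under $\Theta$ of the resulting domain. The omitted line $\{z=a\}$ has dimension $2$ and meets each horizontal line in one point. This gives the dimension bounds in (a) and (b). In particular $\Omega$ is dense in $\mathcal H_U$, which gives the statement about $\overline\Omega$.

If $U=\mathbb D$, choose $a$ with $r<|a|<1$. Then $D_0=\Theta(r\overline{\mathbb D}\times\overline{\mathbb D})$ has the form $\Delta\times\overline{\mathbb D}$, where $\Delta$ is a closed round disc disjoint from the closed round disc $E$. Since $0\in E$, the convex set $D_0$ avoids $\Lambda\cup H$. Also $D_0\cup\Lambda=(\Delta\cup E)\times\overline{\mathbb D}$ is polynomially convex. So the last statement of Theorem C applies. ∎

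### 5.2. Proof of Theorem B

Choose a point $a_j$ in each of the $m$ components of $U$, and put $p(z)=\prod_{j=1}^m(z-a_j)$. The map
$$(x,y)=\Theta(z,w)=\Bigl(\frac1{w-p(z)},\ \frac z{(w-p(z))^2}\Bigr)$$
is a biholomorphism from $\mathbb C^2\setminus\{w=p(z)\}$ onto $\mathbb C^2\setminus H$, with inverse $z=y/x^2$, $w=p(z)+1/x$.

Let $R=\widehat{\mathbb C}\setminus\{a_1,\dots,a_m\}$. The map
$$\psi(z)=\Theta(z,0)=\bigl(-1/p(z),\ z/p(z)^2\bigr),\qquad\psi(\infty)=(0,0),$$
is a proper injective holomorphic map from $R$ to $\mathbb C^2$. Its image $\Gamma$ is an irreducible algebraic curve. Put $\Lambda=\psi(\widehat{\mathbb C}\setminus U)$, which is a compact subset of $\Gamma$.

We claim that $\Lambda$ is polynomially convex. Its hull lies in $\Gamma$, so it suffices to exclude each point $\psi(z_0)$ with $z_0\in U\cap R$. Every component of $U$ contains one of the points $a_j$. So, by Runge's theorem, there is a rational function $\rho$, holomorphic on $R$, with
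$$|\rho(z_0)|>\max_{\widehat{\mathbb C}\setminus U}|\rho| .$$

Every rational function holomorphic on $R$ is a linear combination of $1$ and the functions $z^j/p^{\,l}$, where $0\le j<m$ and $l\ge1$. Along $\psi$ we have
$$p^{-2m}=x^{2m}\qquad\text{and}\qquad p^{-2m}\,\frac{z^j}{p^{\,l}}=\pm\,x^{2m+l-2j}\,y^{\,j}.$$
Hence, for each $d\ge1$, there is a polynomial $P_d(x,y)$ with $P_d\circ\psi=p^{-2m}\rho^{\,d}$. The function $p^{-2m}$ is bounded on $\widehat{\mathbb C}\setminus U$ and nonzero at $z_0$. So $|P_d(\psi(z_0))|>\max_\Lambda|P_d|$ for large $d$, which proves the claim.

Apply Theorem C to $\Lambda$ and $\Gamma$, and let $\Omega$ be the preimage under $\Theta$ of the resulting domain. Since $\Gamma\setminus(\Lambda\cup H)=\psi(U\cap R)$, we obtain $\Omega_0\subset U$ and $\dim(U\setminus\Omega_0)\le1$. ∎
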